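\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hypothesis}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\dR}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\ov}{\overline}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title[Approximation of $\delta$-interactions: a short proof]
{A short proof of the norm resolvent approximation of $\delta$-interactions on hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Behrndt, Exner, Holzmann and Lotoreichik proved that Schr\"odinger operators with potentials squeezed into an $\eps$-layer around a $C^2$-hypersurface in $\dR^d$ converge in the norm resolvent sense to an operator with a $\delta$-interaction, with an error of order $\eps(1+|\ln\eps|)$. We give a short proof of this theorem, with the same error bound and under weaker geometric assumptions. It rests on an elementary trace inequality and one dyadic sum, and it requires no estimates of Green's function.
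\end{abstract}

\maketitle

\section{Introduction}

A quantum particle attracted to a thin wire or film is often described by a Schr\"odinger operator with a $\delta$-interaction on a curve or surface; see \cite{BEKS94} for the construction of such operators and \cite{E08} for a survey. To justify this description one has to show that regular potential wells produce the singular operator as their width $\eps$ tends to zero, and one would like to know how large the error is.

For point interactions this question is treated in \cite{AGHH}. Norm resolvent convergence was obtained for spheres in \cite{AGS87,S92}, and for smooth curves and surfaces with constant coupling in \cite{EI01,EK03}. Behrndt, Exner, Holzmann and Lotoreichik \cite[Theorem~1.1]{BEHL17} covered bounded and unbounded $C^2$-hypersurfaces in $\dR^d$ with bounded measurable coupling, and they found the error bound $O(\eps(1+|\ln\eps|))$. Their proof compares two resolvent formulae of Birman--Schwinger type and depends on a long series of integral estimates for Green's function and its gradient.

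A shorter route to convergence is to compare the quadratic forms. It was taken in \cite[Appendix~B]{BEHL20} for the Landau Hamiltonian and by Holzmann \cite{H25} for magnetic operators on networks with unbounded coefficients; see also \cite{AJR08} for potentials concentrating at a boundary. For bounded coefficients \cite[Theorem~1.1]{H25} gives the order $\eps^\kappa$ for every $\kappa<1/2$. An estimate of the forms on all of $H^1(\dR^d)$ cannot be expected to go beyond $\eps^{1/2}$, because the traces of an $H^1$-function on two parallel hypersurfaces at distance $\eps$ may differ by that order.

The purpose of this note is to obtain the full theorem of \cite{BEHL17}, including its error bound, from the forms. The point is that their difference has to be evaluated only on solutions of the two resolvent equations. For these the traces differ by $O(\eps(1+|\ln\eps|))$, as one sees by testing the equation with the dyadic frequency components of the solution.

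We now fix the setting. Let $\Sigma\subset\dR^d$, $d\ge2$, be a $C^2$-hypersurface with unit normal field $\nu$ and surface measure $\sigma$, let $\beta>0$ be as in Hypothesis~\ref{hyp} below, and put
\[
 \Omega_\eps:=\{x+t\nu(x): x\in\Sigma,\ |t|<\eps\},\qquad 0<\eps\le\beta .
\]
Given a real valued $V\in L^\infty(\dR^d)$ supported in $\Omega_\beta$, let $V_\eps$ vanish outside $\Omega_\eps$ and set
\begin{equation}\label{Veps}
 V_\eps(x+t\nu(x)):=\frac{\beta}{\eps}\,V\Bigl(x+\frac{\beta t}{\eps}\nu(x)\Bigr),
 \qquad
 \alpha(x):=\int_{-\beta}^{\beta}V(x+s\nu(x))\dd s
\end{equation}
for $x\in\Sigma$ and $|t|<\eps$. The regular operators are $H_\eps:=-\Delta-V_\eps$ with $\dom H_\eps=H^2(\dR^d)$. The singular operator $A_{\delta,\alpha}$ is the self-adjoint operator in $L^2(\dR^d)$ which represents the form
\begin{equation}\label{adelta}
 \fra_{\delta,\alpha}[u,v]:=(\nabla u,\nabla v)-\int_\Sigma\alpha\,u|_\Sigma\,\ov{v|_\Sigma}\dd\sigma,
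 \qquad u,v\in H^1(\dR^d).
\end{equation}
The result then reads as follows.

\begin{thm}\label{main}
Assume Hypothesis~\ref{hyp}. Let $V,Q\in L^\infty(\dR^d)$ be real valued, with $V$ supported in $\Omega_\beta$, and let $H_\eps$ and $A_{\delta,\alpha}$ be as above. Then there is $\lambda_0<0$ such that every $\lambda<\lambda_0$ lies in the resolvent sets of $A_{\delta,\alpha}+Q$ and of $H_\eps+Q$ for all $\eps\in(0,\beta]$, and
\[
 \bigl\|(H_\eps+Q-\lambda)^{-1}-(A_{\delta,\alpha}+Q-\lambda)^{-1}\bigr\|
 \le c\,\eps\bigl(1+|\ln\eps|\bigr),\qquad 0<\eps\le\beta .
\]
The constant $c$ depends only on $\lambda$, $d$, $\|V\|_\infty$, $\|Q\|_\infty$ and the numbers $\beta,\eta$ in Hypothesis~\ref{hyp}. In particular, $H_\eps+Q\to A_{\delta,\alpha}+Q$ in the norm resolvent sense as $\eps\to0+$.
\end{thm}

Section~\ref{s2} provides the geometry and the trace inequality. In Section~\ref{s3} we compare the forms (Lemma~\ref{lem:forms}), estimate the traces of solutions (Lemma~\ref{lem:key}), and combine the two. The comparison of forms follows the strategy of \cite{BEHL20,H25}. The order of convergence comes from Lemma~\ref{lem:key}, which adapts classical arguments from the theory of Besov spaces; their sources are given in Remark~\ref{rem:sources}. No result from these works or from \cite{BEHL17} is used in the proof.

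Throughout, $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\dR^d)$, and $\|\cdot\|_\Sigma$ is the norm of $L^2(\Sigma)$. In $H^1(\dR^d)$ we use the inner product $(u,v)_1:=(\nabla u,\nabla v)+(u,v)$ with norm $\|\cdot\|_1$. The letter $C$ stands for varying constants depending only on $d,\beta,\eta,\|V\|_\infty,\|Q\|_\infty$, while $C_\lambda$ may depend on $\lambda$ as well.

\section{Preliminaries}\label{s2}

We first state the assumptions on $\Sigma$, and then introduce the traces on $\Sigma$ and on its parallel hypersurfaces.

\subsection{The hypersurface and its layers}

By a $C^2$-hypersurface we mean an embedded $(d-1)$-dimensional $C^2$-submanifold $\Sigma$ of $\dR^d$. It need not be bounded, closed or connected. We assume that it carries a continuous unit normal field $\nu$, which is then of class $C^1$. The Weingarten map $W(x):=-D\nu(x)$ is a symmetric operator in the tangent space at $x\in\Sigma$. With its eigenvalues $\mu_1(x),\dots,\mu_{d-1}(x)$ we set
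\[
 J(x,t):=\det(1-tW(x))=\prod_{k=1}^{d-1}\bigl(1-t\mu_k(x)\bigr).
\]

\begin{hypothesis}\label{hyp}
There are $\beta>0$ and $\eta\in(0,1)$ such that
\begin{itemize}
\item[\rm(a)] the map $\iota(x,t):=x+t\nu(x)$ is injective on $\Sigma\times(-\beta,\beta)$;
\item[\rm(b)] $|J(x,t)-1|<\eta$ for all $x\in\Sigma$ and $|t|<\beta$.
\end{itemize}
\end{hypothesis}

These are items (a) and (b) of \cite[Hypothesis~2.3]{BEHL17}. That paper also requires a finite atlas with global Lipschitz bounds, which we do not need. Hence Theorem~\ref{main} contains \cite[Theorem~1.1]{BEHL17}.

By (b) no factor $1-t\mu_k(x)$ vanishes for $|t|<\beta$. Thus $|\mu_k(x)|\le1/\beta$, and
\begin{equation}\label{J}
 |J(x,t)-1|\le(1+|t|/\beta)^{d-1}-1\le C|t|,\qquad x\in\Sigma,\ |t|<\beta .
\end{equation}
The differential of $\iota$ acts as $1-tW(x)$ on the tangent space and maps $\partial_t$ to $\nu(x)$, so its Jacobian is $J>0$. By (a), $\iota$ is therefore a $C^1$-diffeomorphism of $\Sigma\times(-\beta,\beta)$ onto $\Omega_\beta$, and
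\begin{equation}\label{cov}
 \int_{\Omega_\beta}h(y)\dd y=\int_\Sigma\int_{-\beta}^\beta h(x+t\nu(x))\,J(x,t)\dd t\dd\sigma(x),
 \qquad h\in L^1(\Omega_\beta).
\end{equation}
In particular, $\iota$ and $\iota^{-1}$ preserve null sets, so \eqref{Veps} defines $V_\eps\in L^\infty(\dR^d)$ and $\alpha\in L^\infty(\Sigma)$ unambiguously.

\subsection{Traces and the operator $A_{\delta,\alpha}$}

For $u\in H^1(\dR^d)$ we abbreviate
\[
 N(u):=\|u\|^{1/2}\|u\|_1^{1/2},\qquad\text{so that}\qquad \|u\|\le N(u)\le\|u\|_1 .
\]
The following multiplicative trace inequality is of a standard type, cf.\ \cite[Section~1.5]{G85}.

\begin{lem}\label{lem:trace}
For $|t|<\beta$ the map defined on $C^1(\dR^d)\cap H^1(\dR^d)$ by $(\gamma_tu)(x):=u(x+t\nu(x))$, $x\in\Sigma$, extends to a bounded operator $\gamma_t\colon H^1(\dR^d)\to L^2(\Sigma)$, and
\[
 \|\gamma_tu\|_\Sigma\le C\,N(u),\qquad u\in H^1(\dR^d),\ |t|<\beta .
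\]
\end{lem}

\begin{proof}
By density we may assume $u\in C^1(\dR^d)\cap H^1(\dR^d)$. For $x\in\Sigma$ the function $\phi(r):=u(x+r\nu(x))$ satisfies
\[
 |\phi(t)|^2\le|\phi(r)|^2+2\int_{-\beta}^\beta|\phi(s)|\,|\phi'(s)|\dd s,\qquad |r|<\beta .
\]
Average over $r$ and integrate over $x$. Since $J>1-\eta$, formula \eqref{cov} gives
\[
 (1-\eta)\|\gamma_tu\|_\Sigma^2
 \le\int_{\Omega_\beta}\Bigl(\frac{|u|^2}{2\beta}+2|u|\,|\nabla u|\Bigr)\dd y
 \le\Bigl(\frac1{2\beta}+2\Bigr)N(u)^2 . \qedhere
\]
\end{proof}

The operator $\gamma_0$ is the usual trace $u\mapsto u|_\Sigma$. By the lemma and Young's inequality, the surface term in \eqref{adelta} has relative bound zero with respect to the closed nonnegative form $(\nabla u,\nabla v)$. Hence $\fra_{\delta,\alpha}$ is closed and semibounded, and it determines the self-adjoint operator $A_{\delta,\alpha}$; see \cite[Theorems~VI.1.33 and~VI.2.1]{Kato}.

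\section{Convergence of $H_\eps$ to $A_{\delta,\alpha}$}\label{s3}

In this section we prove Theorem~\ref{main}. The two preparatory lemmas are linked by the quantity
\[
 \omega_\eps(u):=\sup_{|t|<\eps}\|\gamma_tu-\gamma_0u\|_\Sigma,\qquad 0<\eps\le\beta ,
\]
which by Lemma~\ref{lem:trace} is a continuous seminorm on $H^1(\dR^d)$.

\subsection{The forms of the potentials}

For $u,v\in H^1(\dR^d)$ and $\eps\in(0,\beta]$ put
\[
 \frp_\eps[u,v]:=(V_\eps u,v),\qquad
 \frp_0[u,v]:=\int_\Sigma\alpha\,\gamma_0u\,\ov{\gamma_0v}\dd\sigma .
\]

\begin{lem}\label{lem:forms}
For all $u,v\in H^1(\dR^d)$ one has
\begin{itemize}
\item[\rm(i)] $|\frp_\eps[u,v]|\le C\,N(u)N(v)$ for $\eps\in[0,\beta]$;
\item[\rm(ii)] $|\frp_\eps[u,v]-\frp_0[u,v]|\le C\bigl(\eps N(u)N(v)+\omega_\eps(u)N(v)+N(u)\omega_\eps(v)\bigr)$ for $\eps\in(0,\beta]$.
\end{itemize}
\end{lem}

\begin{proof}
For fixed $\eps$ all terms are continuous on $H^1(\dR^d)$, so we may take $u,v\in C_0^\infty(\dR^d)$. Then, for every $\eps\in[0,\beta]$,
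\[
 \frp_\eps[u,v]=\int_{-\beta}^\beta\int_\Sigma V(x+s\nu(x))\,J(x,t)\,(\gamma_tu)(x)\,\ov{(\gamma_tv)(x)}\dd\sigma(x)\dd s,
 \qquad t=\frac{\eps s}{\beta}.
\]
For $\eps>0$ this is \eqref{cov} after the substitution $t=\eps s/\beta$, and for $\eps=0$ it is the definition of $\alpha$. The Cauchy--Schwarz inequality in $L^2(\Sigma)$ and Lemma~\ref{lem:trace} give (i). Together with \eqref{J} they also give (ii), because $|t|<\eps$ and
\[
 J\,\gamma_tu\,\ov{\gamma_tv}-\gamma_0u\,\ov{\gamma_0v}
 =(J-1)\,\gamma_tu\,\ov{\gamma_tv}+(\gamma_tu-\gamma_0u)\,\ov{\gamma_tv}+\gamma_0u\,\ov{(\gamma_tv-\gamma_0v)} . \qedhere
\]
\end{proof}

\subsection{Traces of solutions}

The next lemma is the main step. Its assumption says that $(1-\Delta)u$ is no more singular than an $L^2$-density on a hypersurface.

\begin{lem}\label{lem:key}
Let $u\in H^1(\dR^d)$ and $M\ge0$ be such that
\begin{equation}\label{weak}
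 |(u,v)_1|\le M\,N(v)\qquad\text{for all }v\in H^1(\dR^d).
\end{equation}
Then $\omega_\eps(u)\le CM\eps(1+|\ln\eps|)$ for all $\eps\in(0,\beta]$.
\end{lem}

\begin{proof}
For $j=0,1,\dots$ let $u_j$ be the function whose Fourier transform equals $\widehat u$ on the set $\{\xi:2^j\le(1+|\xi|^2)^{1/2}<2^{j+1}\}$ and vanishes elsewhere. Each $u_j$ is smooth, with all derivatives in $L^2(\dR^d)$, and $u=\sum_ju_j$ is an orthogonal series in $H^1(\dR^d)$. By Plancherel's theorem,
\[
 \|u_j\|\le2^{-j}\|u_j\|_1
 \qquad\text{and}\qquad
 N(\partial_ku_j)\le2^{j+1}N(u_j),\quad k=1,\dots,d .
\]
Choosing $v=u_j$ in \eqref{weak} we find
\[
 N(u_j)^2\le2^{-j}\|u_j\|_1^2=2^{-j}(u,u_j)_1\le2^{-j}M\,N(u_j),
\]
and therefore
\begin{equation}\label{blocks}
 N(u_j)\le2^{-j}M,\qquad N(\partial_ku_j)\le2M .
\end{equation}
By Lemma~\ref{lem:trace}, the first bound yields $\omega_\eps(u_j)\le CM2^{-j}$. The second yields $\omega_\eps(u_j)\le CM\eps$, since integration along the normals and Minkowski's inequality show that
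\[
 \omega_\eps(u_j)\le\sum_{k=1}^d\int_{-\eps}^{\eps}\|\gamma_r(\partial_ku_j)\|_\Sigma\dd r .
\]
Let $m$ be the least nonnegative integer with $2^{-m}\le\eps$, so that $m\le1+|\log_2\eps|$. As $\omega_\eps$ is a continuous seminorm, we conclude that
\[
 \omega_\eps(u)\le\sum_{j\ge0}\omega_\eps(u_j)
 \le CM\Bigl(\sum_{0\le j<m}\eps+\sum_{j\ge m}2^{-j}\Bigr)\le CM(m+2)\,\eps . \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Put $T_\eps:=H_\eps+Q$ for $\eps\in(0,\beta]$ and $T_0:=A_{\delta,\alpha}+Q$. For every $\eps\in[0,\beta]$ the self-adjoint operator $T_\eps$ represents the symmetric form
\[
 \fra_\eps[u,v]:=(\nabla u,\nabla v)+(Qu,v)-\frp_\eps[u,v],\qquad u,v\in H^1(\dR^d).
\]

\smallskip
\noindent\emph{Step 1: A common lower bound.}
By Lemma~\ref{lem:forms}\,(i) and the boundedness of $Q$ there is $K>0$, independent of $\eps\in[0,\beta]$, such that
\begin{equation}\label{K}
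 \bigl|\fra_\eps[u,v]-(u,v)_1\bigr|\le K\,N(u)N(v),\qquad u,v\in H^1(\dR^d).
\end{equation}
Set $\lambda_0:=-K^2/2$ and fix $\lambda<\lambda_0$. Since $KN(u)^2\le\frac12\|u\|_1^2+\frac12K^2\|u\|^2$, we have
\begin{equation}\label{coercive}
 \fra_\eps[u,u]-\lambda\|u\|^2\ge\tfrac12\|u\|_1^2 .
\end{equation}
Hence $\lambda$ lies in the resolvent set of $T_\eps$ for all $\eps\in[0,\beta]$. We write $R_\eps:=(T_\eps-\lambda)^{-1}$.

\smallskip
\noindent\emph{Step 2: Estimates for the solutions.}
Let $\tau\in[0,\beta]$, $f\in L^2(\dR^d)$ and $u:=R_\tau f$, so that
\begin{equation}\label{eq}
 \fra_\tau[u,v]-\lambda(u,v)=(f,v),\qquad v\in H^1(\dR^d).
\end{equation}
Taking $v=u$ and using \eqref{coercive} gives $\|u\|_1\le2\|f\|$. For arbitrary $v$ it now follows from \eqref{K} and \eqref{eq} that
\[
 |(u,v)_1|\le|(f+\lambda u,v)|+K\,N(u)N(v)\le\bigl(1+2|\lambda|+2K\bigr)\|f\|\,N(v).
\]
Thus Lemma~\ref{lem:key} applies. For all $\tau\in[0,\beta]$ and $\eps\in(0,\beta]$ we obtain
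\begin{equation}\label{sol}
 N(R_\tau f)\le2\|f\|,\qquad
 \omega_\eps(R_\tau f)\le C_\lambda\,\eps\bigl(1+|\ln\eps|\bigr)\|f\| .
\end{equation}

\smallskip
\noindent\emph{Step 3: The resolvent difference.}
Let $\eps\in(0,\beta]$ and $f,g\in L^2(\dR^d)$, and put $u:=R_\eps f$ and $v:=R_0g$. The equations \eqref{eq} for $u$ and for $v$, together with the symmetry of $R_0$ and $\fra_0$, give
\[
 \bigl((R_\eps-R_0)f,g\bigr)=(u,g)-(f,v)=\fra_0[u,v]-\fra_\eps[u,v]=\frp_\eps[u,v]-\frp_0[u,v].
\]
By Lemma~\ref{lem:forms}\,(ii) and by \eqref{sol}, used with $\tau=\eps$ for $u$ and with $\tau=0$ for $v$, the right hand side is at most $C_\lambda\,\eps(1+|\ln\eps|)\|f\|\,\|g\|$ in modulus. Taking the supremum over $\|f\|=\|g\|=1$ proves the theorem. \qed

\subsection{Concluding remarks}

We close with the origin of the ideas behind Lemma~\ref{lem:key} and with a consequence of the proof.

\begin{remark}\label{rem:sources}
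In the language of Besov spaces (see \cite[Chapter~2]{BCD11}), Lemma~\ref{lem:trace} corresponds to the endpoint trace theorem $B^{1/2}_{2,1}(\dR^d)\to L^2(\Sigma)$, whose Fourier counterpart is due to Agmon and H\"ormander \cite{AH76}. The bound \eqref{blocks} says that $u\in B^{3/2}_{2,\infty}(\dR^d)$; regularity in this space is familiar from Savar\'e's work on Lipschitz domains \cite{Sa98}. The final summation in Lemma~\ref{lem:key} is the usual Littlewood--Paley proof that functions of the Zygmund class \cite{Z45} have modulus of continuity $O(\eps|\ln\eps|)$. Using the regularity of both solutions in Step~3 is in the spirit of the Aubin--Nitsche duality argument \cite[Section~3.2]{C78}.
\end{remark}

\begin{remark}
Theorem~\ref{main} remains true for a finite family of possibly intersecting hypersurfaces, each satisfying Hypothesis~\ref{hyp} and carrying its own potential. In this case $V_\eps$ and the surface term in \eqref{adelta} are the sums of the individual contributions, and the constants also depend on the number of hypersurfaces. Indeed, \eqref{K} persists with a larger $K$. Since \eqref{weak} makes no reference to a hypersurface, \eqref{sol} holds for each member of the family, and in Step~3 one adds the resulting estimates. Thus the order $\eps(1+|\ln\eps|)$ also holds for networks as in \cite{H25}, provided the coefficients are bounded and real and there is no magnetic field.
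\end{remark}

\end{document}
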